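\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\D{\partial}
\def\eps{\varepsilon}
\def\Dn{\partial_{\mathbf n}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\oO{\overline{\Omega}}
\newcommand{\Mo}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short construction of large variation solutions\\[2pt]
of the Landau--Lifschitz equations}

\medskip
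December 2026\footnote{MSC: 35K55, 35B25, 35Q60. Key words: Landau--Lifschitz
equations, internal layer, asymptotic expansion, Morrey norm.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gu\`es and Sueur obtained solutions of the Landau--Lifschitz equations which
converge, at rate $\eps^{1/2}$ in $L^2$, to a prescribed discontinuous solution
of the limit system as the exchange coefficient $\eps^2$ goes to zero. They
described them by an expansion with an internal layer. We give a short proof of
both results. It rests on one contraction in a Morrey norm, in which a layer of
width $\eps$ has size one and the demagnetizing field is a bounded operator. The
convergence theorem needs no layer profile. We also show that the expansion is
compatible with the constraint $|u|=1$ exactly when the two traces of the limit
on the surface of discontinuity are homotopic.
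\end{abstract}

\section{Introduction}

In the model of Landau and Lifschitz \cite{LL}, a ferromagnet fills a smooth
bounded open set $\Omega\subset\R^3$ with boundary $\Gamma$, and its state is a
field of unit vectors. Write $N(u)h:=u\wedge h-u\wedge(u\wedge h)$. With exchange
coefficient $\eps^2$, the equations are
\begin{align}
\D_tu^\eps&=N(u^\eps)\big(\cH(u^\eps)+\eps^2\Delta u^\eps\big)
 &&\text{in }\Omega,\label{LL}\\
\Dn u^\eps&=0&&\text{on }\Gamma,\label{Neu}\\
|u^\eps|&=1&&\text{in }\Omega.\label{unit}
\end{align}
The demagnetizing field $\cH(u)$ is the restriction to $\Omega$ of the field
$H\in L^2(\R^3)$ determined by
\begin{equation}\label{Max}
\curl H=0,\qquad \dive(H+\bar u)=0\qquad\text{in }\R^3,
\end{equation}
where $\bar u=u$ in $\Omega$ and $\bar u=0$ elsewhere. Dropping the exchange term
leaves
\begin{equation}\label{LL0}
\D_tu^0=N(u^0)\cH(u^0),\qquad |u^0|=1 .
\end{equation}

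Carbou, Fabrie and Gu\`es \cite{CFG} justified this limit when $u^0$ is regular
in all of $\Omega$. Gu\`es and Sueur \cite{GS} then allowed $u^0$ to jump across
a smooth compact surface $\Sigma\subset\Omega$ which divides $\Omega$ into
$\Omega_+$ and $\Omega_-$. Let $H^k_\Sigma(\Omega)$ be the space of functions
whose restrictions to $\Omega_\pm$ are in $H^k(\Omega_\pm)$. The following is
Theorem 1.2 of \cite{GS}. As there, the initial values of the $u^\eps$ are part
of the construction.

\begin{theorem}\label{main}
Let $u^0\in C^\infty(\R,H^\infty_\Sigma(\Omega))$ solve \eqref{LL0}. There are
$T,C>0$ and solutions $u^\eps\in C^\infty([0,T]\times\oO)$ of
\eqref{LL}--\eqref{unit} such that
\[
\|u^\eps-u^0\|_{L^2([0,T]\times\Omega)}\le C\eps^{1/2}
\qquad\text{for all }\eps\in\,]0,1].
\]
\end{theorem}

We prove this theorem and also the asymptotic expansion which refines it,
Theorem \ref{main2} below.

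The difficulty is to make $T$ independent of $\eps$: the nonlinear terms call for
pointwise bounds, and $\cH$ is unbounded on $L^\infty$. The only proof we know is
that of \cite{GS}. It solves a nonlinear transmission problem for the layer at
$\Sigma$ and a boundary problem for the layer at $\Gamma$, constructs compatible
initial data, controls a quasilinear iteration in conormal and Lipschitz norms,
and treats $\cH$ by the calculus of Boutet de Monvel. Three observations let us
avoid these steps.

First, we measure a function by the supremum of
$(\eps r^2)^{-1/2}\|f\|_{L^2(B)}$ over balls $B$ of radius $r\ge\eps$. The balls
of radius $\eps$ give pointwise bounds through Sobolev's inequality, and the
large balls give the rate in $L^2$. The operator $\cH$ is bounded for this norm
because $r^2$ grows more slowly than the volume. The remainder is then obtained
by a contraction with a fixed linear operator.

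Second, an approximate solution is an exact solution of a forced equation. We
switch the forcing off during negative times, so no compatibility condition
arises.

Third, for the expansion it is enough to solve a Cauchy problem on the whole line
for the internal layer, and to correct the boundary condition by an explicit
formula. For Theorem \ref{main} even this is unnecessary: a cut-off of $u^0$
suffices.

\begin{remark}
The expansion, the equation of its profile and the conormal class of remainders
are taken from \cite{GS}, which builds on \cite{CFG} and on Sueur's viscous
approximation of discontinuous solutions \cite{Su}. The form \eqref{P} of the
equation and the multiplier $\Delta v$ are used by Carbou and Fabrie \cite{CF}.
The boundedness of singular integrals on Morrey spaces goes back to Peetre
\cite{Pe}. Lin, Lai and Wang \cite{LLW} used Morrey spaces for the
Landau--Lifschitz equation in $\R^n$, to get global solutions with small data.
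Our proof of smoothness in time is Angenent's parameter trick \cite{An}. Gu\`es
and Sueur also published \cite{GS2} on this subject. We have not had access to
that article, and all comparisons refer to \cite{GS}.
\end{remark}

\begin{remark}
The constraint \eqref{unit} needs attention. The proof in \cite{GS} is carried
out on an equation which is equivalent to \eqref{LL} for fields of unit length,
but the length of the solutions obtained is not checked. For some $u^0$ no
solution of unit length has the stated expansion (Remark \ref{ex}). We prove the
expansion for that equation for every $u^0$, and determine when \eqref{unit} can
be added. Theorem \ref{main} holds with \eqref{unit} in all cases.
\end{remark}

\section{Asymptotic expansion}

We begin with notation. Let $\Phi,\Psi$ be smooth functions with
$\Omega=\{\Phi>0\}$, $\Gamma=\{\Phi=0\}$, $\Sigma=\{\Psi=0\}$ and
$\Omega_\pm=\Omega\cap\{\pm\Psi>0\}$. For some small $s>0$, we take them equal to
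the signed distances on disjoint tubular neighbourhoods of half-width $3s$ of
$\Gamma$ and $\Sigma$. The neighbourhoods of half-width $s$ are $\cV_\Gamma$ and
$\cV_\Sigma$. We put $n=\nabla\Psi$, and $\Dn$ is a smooth vector field equal to
the normal derivative in these neighbourhoods.

Let $Z_0=\D_t$, and let $Z_1,\dots,Z_\mu$ be compactly supported generators of
the vector fields tangent to $\Gamma\cup\Sigma$. We write $Z^\alpha$ for any
product of $|\alpha|$ of these fields, and
$\|f\|_m=\sum_{|\alpha|\le m}\|Z^\alpha f\|_{L^2([0,T]\times\Omega)}$. Changing
the generators gives equivalent norms. We choose them so that, near $\Gamma$ and
in normal coordinates, each is $0$, or $\Phi\D_\Phi$, or a field on $\Gamma$
independent of $\Phi$. Then \emph{every $Z_j$ preserves the Neumann condition}.

As in \cite{GS}, $E$ is the set of families $(w^\eps)_{0<\eps\le1}$ such that,
for each $m$, the quantity
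\[
\|w^\eps\|_m+\|\eps\Dn w^\eps\|_m+\eps\Big(\|w^\eps\|_{L^\infty}
+\sum_j\|Z_jw^\eps\|_{L^\infty}+\|\eps\Dn w^\eps\|_{L^\infty}\Big)
\]
is bounded on some interval $0<\eps\le\eps_m$. The expansion in question is
\begin{equation}\label{exp}
u^\eps(t,x)=\cU\big(t,x,\Psi(x)/\eps\big)
+\eps\Big(\mathfrak U\big(t,x,\Phi(x)/\eps\big)+w^\eps(t,x)\Big),
\qquad (w^\eps)\in E .
\end{equation}
Here $\mathfrak U\in H^\infty([0,T]\times\Omega,\mathcal S(\R_+))$, and $\cU$ is
smooth with
\begin{equation}\label{lim}
\lim_{y\to\pm\infty}\cU(t,x,y)=u^0(t,x)\ \text{ if }x\in\Omega_\pm,
\qquad \cU(t,x,y)=u^0(t,x)\ \text{ if }x\notin\cV_\Sigma .
\end{equation}
Finally, set
\begin{equation}\label{P}
\cP_\eps(u,h):=\D_tu-\eps^2\Delta u-u\wedge\eps^2\Delta u-|\eps\nabla u|^2u-N(u)h .
\end{equation}
If $|u|=1$, then $\cP_\eps(u,h)=\D_tu-N(u)(h+\eps^2\Delta u)$. So for unit fields
\eqref{LL} is the equation
\begin{equation}\label{LLn}
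\cP_\eps\big(u^\eps,\cH(u^\eps)\big)=0,
\end{equation}
which is the one solved in the proof of \cite[Theorem 2.1]{GS}.

\begin{theorem}\label{main2}
Let $u^0$ be as in Theorem \ref{main}.

\emph{(i)} There are $T>0$, a profile $\cU\in C^\infty([0,T]\times\oO\times\R)$
satisfying \eqref{lim}, and solutions $u^\eps\in C^\infty([0,T]\times\oO)$,
$\eps\in\,]0,1]$, of \eqref{LLn}, \eqref{Neu} which have the form \eqref{exp}.
Any $\mathfrak U$ may be used in \eqref{exp}, in particular that of
\cite{CFG,GS}.

\emph{(ii)} Such solutions can be chosen of unit length, and hence solving
\eqref{LL}--\eqref{unit}, if and only if the two traces of $u^0(0,\cdot)$ on
$\Sigma$ are homotopic as maps $\Sigma\to S^2$.
\end{theorem}

We call the situation in (ii) the \emph{homotopic case}.

\begin{remark}\label{ex}
Take $\Omega=\{1<|x|<3\}$, $\Sigma=\{|x|=2\}$ and
$u^0=\operatorname{sgn}(|x|-2)\,x/|x|$. Then $\bar u^0$ is the gradient of a
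compactly supported radial function. Hence $\cH(u^0)=-u^0$, and $u^0$ is a
stationary solution of \eqref{LL0}. Its traces have degrees $1$ and $-1$, so they
are not homotopic.
\end{remark}

Besides the Sobolev and Moser inequalities, we use three classical facts.

\begin{itemize}
\item[(F1)] $\cH(f)=-(P\bar f)_{|\Omega}$, where $P$ is the orthogonal projection
on gradients in $L^2(\R^3)$, with symbol $\xi\otimes\xi/|\xi|^2$. Thus
$\cH(\nabla\varphi)=-\nabla\varphi$ and $\cH(\curl A)=0$ for Lipschitz
$\varphi,A$ with compact support in $\Omega$. By elliptic regularity
\cite[Ch.~4]{Mc}, $\cH$ is bounded on $H^k(\Omega)$ and on $H^k_\Sigma(\Omega)$.
By \eqref{Max}, $\cH(f)+(f\cdot n)n$ has no jump across $\Sigma$ if $f$ is
piecewise smooth.

\item[(F2)] For $\kappa\in C_c^\infty(\R^3)$, the operator $\kappa P\kappa$ and
its iterated commutators with smooth vector fields are pseudodifferential of
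order $0$. They are therefore bounded on $L^2$, with kernels $O(|x-x'|^{-3})$ off
the diagonal \cite[Ch.~VI]{St}.

\item[(F3)] One has $\|f\|_{H^2}\le C(\|\Delta f\|_{L^2}+\|f\|_{L^2}
+\|\Dn f\|_{H^{1/2}(\Gamma)})$, and the solution of the homogeneous Neumann
problem for $\Delta$ gains two derivatives in $W^{k,p}(\Omega)$, $1<p<\infty$
\cite{ADN}. If the source is smooth and vanishes in the past, the Neumann problem
for the heat equation has a smooth solution vanishing in the same past
\cite[Ch.~IV]{LSU}.
\end{itemize}

Sections \ref{s1} and \ref{s2} produce an approximate solution of the form
\eqref{exp}. Section \ref{s3} shows that any good enough approximate solution is
close to an exact one. The theorems follow in Sections \ref{s4} and \ref{s5}.
Theorem \ref{main} uses only Section \ref{s3} with $m=0$ and Section \ref{s4}.
From now on $I=[-T,T]$.

\subsection{Construction of the internal layer}\label{s1}

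Let $u_\pm(t,\sigma)$ and $H_\pm(t,\sigma)$, $\sigma\in\Sigma$, be the traces of
$u^0$ and $\cH(u^0)$. By (F1), $J:=H_\pm+(u_\pm\cdot n)n$ is independent of the
sign. Let $\cP^y$ be the operator \eqref{P} with $\D_y$ and $\D_y^2$ in place of
$\eps\nabla$ and $\eps^2\Delta$. We say that a function decays
\emph{exponentially} if it and each of its derivatives are $O(e^{-c|y|})$ for
some $c>0$, uniformly in the other variables.

\begin{proposition}\label{prof}
There are $T>0$ and $U\in C^\infty(I\times\Sigma\times\R)$ such that
\begin{equation}\label{eqU}
\cP^y\big(U,J-(U\cdot n)n\big)=0
\end{equation}
and $U-u_\pm$ decays exponentially as $y\to\pm\infty$. In the homotopic case one
can take $|U|=1$.
\end{proposition}

\begin{proof}
Choose a smooth $B$ on $[-1,1]\times\Sigma\times\R$ with $B=u_\pm$ for
$\pm y\ge1$. In the homotopic case take $|B|=1$, by following in the variable $y$
smooth homotopies from $u_-(t)$ to $u_-(0)$, then to $u_+(0)$, then to $u_+(t)$.
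By \eqref{LL0}, $B$ solves \eqref{eqU} for $|y|\ge1$. For $U=B+W/\cosh y$,
equation \eqref{eqU} therefore reads
\[
\D_tW=\mathcal R(W):=W_{yy}+\D_y(U\wedge W_y)+F(t,\sigma,y,W,W_y).
\]
Here $F$ is a polynomial in $(W,W_y)$, its coefficients are bounded with all
their derivatives, and its constant term has compact support.

Let $k\ge3$, and let $\D^\alpha$ be a product of at most $k$ factors, each equal
to $\D_y$ or to a vector field on $\Sigma$. In $L^2(\Sigma\times\R)$, integration
by parts in $y$ and the skew-symmetry of $U\wedge$ give
\[
(\D^\alpha\mathcal R(W),\D^\alpha W)=-\|\D^\alpha W_y\|^2
-([\D^\alpha,U\wedge]W_y,\D^\alpha W_y)+(\D^\alpha F,\D^\alpha W).
\]
By Moser's inequalities, the commutator term has $L^2$ norm at most
$C\|W\|_{H^k}$, and $\|F\|_{H^k}\le C(1+\|W\|_{H^k}+\|W_y\|_{H^k})$, where $C$
depends on $k$ and $\|W\|_{W^{1,\infty}}$. After absorbing $\|W_y\|_{H^k}$ we get
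\begin{equation}\label{kato}
(\mathcal R(W),W)_{H^k}\le C_k\big(\|W\|_{W^{1,\infty}}\big)\,(1+\|W\|_{H^k}^2).
\end{equation}

Existence now follows by Friedrichs' scheme (compare \cite[Ch.~15]{Ta}). Let $S$
be convolution in $y$ with an even nonnegative mollifier. The problem
$\D_tW=S\mathcal R(SW)$, $W(t_0)=0$, is an ordinary differential equation in each
$H^k$. Since $H^3\subset W^{1,\infty}$, the case $k=3$ of \eqref{kato} bounds its
solution on $[t_0,t_0+2T]$, with $T\le1/2$ independent of $S$ and of
$t_0\in[-1,0]$. Gronwall's lemma then bounds every $H^k$ norm on the same
interval. Take $t_0=-T$ and let $S$ tend to the identity. Ascoli's theorem gives
a solution $W$ on $I$ which is bounded with all its derivatives, so $U-B$ decays
exponentially.

The scalar product of \eqref{eqU} with $U$ shows that $q=|U|^2-1$ satisfies
$\D_tq-q_{yy}=2|U_y|^2q$. If $|B|=1$, then $q(-T)=0$, and hence $q=0$.
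\end{proof}

\subsection{Construction of an approximate solution}\label{s2}

We write $f=\cO(\eps^k)$ if all the functions $Z^\alpha(\eps\nabla)^jf$ are
$O(\eps^k)$, uniformly on $I\times\Omega_\pm$. A \emph{layer} is a function
$F(t,x,y)$ which is smooth on each of the sets $\{x\in\oO_\pm,\ \pm y\ge0\}$,
decays exponentially there, and vanishes for $x$ outside a compact subset of
$\cV_\Sigma$. A vertical bar means evaluation at $y=\Psi(x)/\eps$.

The function $Z_j\Psi/\Psi$ is smooth, and
$Z_j(F|)=\big(Z_jF+(Z_j\Psi/\Psi)\,y\D_yF\big)|$. Hence $F|=\cO(1)$ if $F$ is a
layer or a primitive in $y$ of a layer, vanishing at $y=0$. Moreover
\begin{equation}\label{van}
F|=\eps\,(yF/\Psi)|=\cO(\eps)\qquad
\text{if $F$ is a layer which vanishes for }x\in\Sigma .
\end{equation}

We now extend $U$ away from $\Sigma$. Let $u^0_\pm$ be smooth on $I\times\oO$ and
equal to $u^0$ both on $\Omega_\pm$ and outside a compact subset of $\cV_\Sigma$.
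Let $\theta(y)$ be smooth, equal to $0$ for $y\le-1$ and to $1$ for $y\ge1$. Put
$G=\theta u^0_++(1-\theta)u^0_-$ and
\[
\cU(t,x,y):=G(t,x,y)+\zeta(x)\,(U-G)(t,\sigma(x),y),
\]
where $\sigma(x)$ is the projection on $\Sigma$, and
$\zeta\in C_c^\infty(\cV_\Sigma)$ equals $1$ near $\Sigma$. Then $\cU$ is smooth,
satisfies \eqref{lim}, equals $U$ for $x\in\Sigma$, and $V:=\cU-u^0$ is a layer.
Apply the same construction to $\cH(u^0)$ and $J-(U\cdot n)n$. It gives a smooth
$\cK(t,x,y)$, equal to $J-(U\cdot n)n$ for $x\in\Sigma$, such that $\cK-\cH(u^0)$
is a layer.

\begin{lemma}\label{app}
Let $h=\cK|$. For small $\eps$ there is a smooth $a=\cU|+\cO(\eps)$ with
$\Dn a=0$ on $\Gamma$ and
\[
\cP_\eps(a,h)=\cO(\eps),\qquad \cH(a)-h=\cO(\eps)+\cH(\cO(\eps)).
\]
In the homotopic case one can take $|a|=1$.
\end{lemma}

\begin{proof}
Let $\Theta\in C_c^\infty(\cV_\Gamma)$ equal $1$ near $\Gamma$, and set
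\[
b=\cU|-\Theta\,\Phi e^{-\Phi/\eps}\,(\nabla\Phi\cdot\nabla)u^0 .
\]
Then $\Dn b=0$ on $\Gamma$ and $b=\cU|+\cO(\eps)$. In the homotopic case,
\eqref{van} applies to $|\cU|^2-1$, so $|b|^2=1+\cO(\eps)$, and we take
$a=b/|b|$. Otherwise we take $a=b$.

By the chain rule, $\cP_\eps(a,h)=\cP^y(\cU,\cK)|+\cO(\eps)$. The function
$\cP^y(\cU,\cK)$ is a layer by \eqref{LL0}, and it vanishes for $x\in\Sigma$ by
\eqref{eqU}. So \eqref{van} gives the first estimate.

For the second, let $Y=\int_0^yV\,dy'$. The function $Y|$ is continuous across
$\Sigma$ and has compact support in $\cV_\Sigma$. We have
\[
\nabla\big(\eps\,Y|\cdot n\big)=(V|\cdot n)n+\cO(\eps),\qquad
\curl\big(\eps\,Y|\wedge n\big)=V|-(V|\cdot n)n+\cO(\eps).
\]
Adding these identities and using (F1), we find
\[
\cH(V|)=-(V|\cdot n)n+\cO(\eps)+\cH(\cO(\eps)).
\]
Now $a=u^0+V|+\cO(\eps)$. It remains to apply \eqref{van} to the layer
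$\cH(u^0)-(V\cdot n)n-\cK$, which vanishes for $x\in\Sigma$ by the definition of
$J$.
\end{proof}

\subsection{Construction of the remainder}\label{s3}

This section is independent of the previous two, and $T>0$ is arbitrary. For a
function $f$ on $I\times\Omega$, set
\begin{gather*}
\Mo f:=\sup_{x\in\R^3,\ r\ge\eps}(\eps r^2)^{-1/2}
\|f\|_{L^2(I\times(\Omega\cap B(x,r)))},\\
\Mo f_m:=\sum_{|\alpha|\le m}\big(\Mo{Z^\alpha f}+\Mo{\D_tZ^\alpha f}\big).
\end{gather*}
Define $|f|_m$ like $\Mo f_m$, with the $L^\infty$ norm in place of $\Mo\cdot$.
Then $\Mo{cf}_m\le C|c|_m\Mo f_m$ and, as $\Omega$ is bounded,
\begin{equation}\label{comp}
\|f\|_{L^2}\le C\eps^{1/2}\Mo f,\qquad \Mo f\le C\eps^{-1/2}\|f\|_{L^\infty}.
\end{equation}
We abbreviate
\[
Dv:=(v,\ \eps\nabla v,\ \eps^2\nabla^2v,\ \D_tv).
\]
The commutator $[Z_j,D]v$ is a combination of the components of $Dv$, with
coefficients that are smooth uniformly in $\eps\le1$. Therefore $\Mo{Dv}_m$ is
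equivalent to $\sum_{|\alpha|\le m}\Mo{DZ^\alpha v}_0$.

The parameter $\delta$ in the next statement will allow us to rescale time.

\begin{proposition}\label{key}
Given $T>0$, $m\in\N$ and $M>0$, there are $\eta,C>0$ with the following
property. Let $\eps,\delta\in\,]0,1]$, and let $a,h\in C^\infty(I\times\oO;\R^3)$
satisfy $\Dn a=0$ on $\Gamma$ and
\[
|Da|_m+|h|_m\le M,\qquad
e:=\Mo{\cP_\eps(a,h)}_m+\Mo{\delta\cH(a)-h}_m\le\eta .
\]
Then there is $u\in C^\infty(I\times\oO)$ with $\Dn u=0$ on $\Gamma$ and
\[
\cP_\eps(u,\delta\cH(u))=0\ \text{ for }t\ge0,\qquad \Mo{D(u-a)}_m\le Ce .
\]
If $|a|=1$, then $|u|=1$. The function $u$ is the same for all $m$ for which the
hypotheses hold.
\end{proposition}

In the proof, constants depend only on $T$, $m$, $M$ and the geometry.

\subsubsection{A reduced problem}

Put $\rho=\cP_\eps(a,h)$ and $g=\delta\cH(a)-h$. \emph{If $|a|=1$, we may assume
that $\rho=0$.} Indeed $\rho\perp a$ in that case, so
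$k=\frac12(\rho-a\wedge\rho)$ satisfies $N(a)k=\rho$. Replacing $h$ by $h+k$
cancels $\rho$, multiplies $e$ by at most a constant, and changes $M$ to another
constant.

Fix a smooth $\chi(t)$, equal to $0$ for $t\le-T/2$ and to $1$ for $t\ge0$. We
look for $u=a+v$, with $v=0$ for $t\le-T/2$ and $\Dn v=0$ on $\Gamma$, such that
\begin{equation}\label{red}
\cP_\eps\big(a+v,\ h+\delta\cH(v)+\chi g\big)=(1-\chi)\rho .
\end{equation}
For $t\ge0$ this is the required equation. Expanding in powers of $v$, we write
it as
\begin{equation}\label{fix}
Lv=\chi N(a+v)g-\chi\rho-Q(v),
\end{equation}
where
\begin{equation}\label{L}
Lv=\D_tv-\eps^2\Delta v-a\wedge\eps^2\Delta v+c_0v+c_1\eps\nabla v+c_2\cH(v).
\end{equation}
The term $Q(v)$ is a finite sum of products $c\,v^jf$, where $v^j$ stands for a
product of $j$ components of $v$. In each of them, either $j\in\{1,2\}$ and $f$
is a component of $Dv$ or of $\cH(v)$, or $j\in\{0,1\}$ and $f$ is a component of
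$\eps\nabla v\otimes\eps\nabla v$. All the coefficients $c,c_0,c_1,c_2$ are
polynomials in $(Da,h,\delta)$, so their norms $|\cdot|_m$ are bounded.

\subsubsection{The nonlocal term and the products}

\begin{lemma}\label{lemH}
For piecewise smooth $f$, one has $\Mo{\cH(f)}\le C\Mo f$ and
$\Mo{\cH(f)}_m\le C\Mo f_m$.
\end{lemma}

\begin{proof}
Let $S$ be bounded on $L^2(\Omega)$, with kernel $O(|x-x'|^{-3})$ off the
diagonal. Given a ball $B$ of radius $r\ge\eps$, split $f=\sum_{k\ge0}f_k$, with
$f_0$ supported in $2B$ and $f_k$ in $2^{k+1}B\setminus2^kB$. For $k\ge1$, the
Cauchy--Schwarz inequality gives $|Sf_k(t)|\le C(2^kr)^{-3/2}\|f_k(t)\|_{L^2}$ on
$B$. Hence
\[
\|Sf\|_{L^2(I\times(\Omega\cap B))}\le C\sum_{k\ge0}2^{-3k/2}\|f_k\|_{L^2}
\le C\sum_{k\ge0}2^{-k/2}(\eps r^2)^{1/2}\Mo f .
\]
Thus $\Mo{Sf}\le C\Mo f$. This applies to $S=\cH$, which commutes with $\D_t$,
and settles the case $m=0$.

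Since the $Z_j$ are tangent to $\Gamma\cup\Sigma$, they can be applied piecewise
and commute with extension by zero. By (F2), $Z^\alpha\cH(f)-\cH(Z^\alpha f)$ is
then a sum of terms $SZ^\beta f$, with $|\beta|<|\alpha|$ and $S$ as above.
\end{proof}

\begin{lemma}\label{lemprod}
For smooth $v,w,f$,
\[
\Mo{vf}_m\le C\Mo{Dv}_m\Mo f_m,\qquad
\Mo{\eps\nabla v\otimes\eps\nabla w}_m\le C\Mo{Dv}_m\Mo{Dw}_m .
\]
\end{lemma}

\begin{proof}
By Leibniz' rule it is enough to treat $m=0$. Let $\omega=\Omega\cap B(x,\eps)$
and $\omega'=\Omega\cap B(x,2\eps)$. The domains $\eps^{-1}\Omega$ satisfy a
uniform cone condition. Sobolev's inequalities on them, applied after a cut-off,
give
\[
\|v\|_{L^\infty(\omega)}\le C\eps^{-3/2}\|Dv\|_{L^2(\omega')},\qquad
\|\eps\nabla v\|_{L^4(\omega)}\le C\eps^{-3/4}\|Dv\|_{L^2(\omega')}.
\]
By definition, $\|Dv\|_{H^1(I;L^2(\omega'))}\le C\eps^{3/2}\Mo{Dv}_0$. Since
$H^1(I)$ is an algebra,
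\begin{align*}
\|vf\|_{H^1(I;L^2(\omega))}&\le C\Mo{Dv}_0\,\|f\|_{H^1(I;L^2(\omega))},\\
\|\eps\nabla v\otimes\eps\nabla w\|_{H^1(I;L^2(\omega))}
&\le C\Mo{Dv}_0\,\|Dw\|_{H^1(I;L^2(\omega'))}.
\end{align*}
Cover a ball of radius $r\ge\eps$ by balls of radius $\eps$ whose doubles have
bounded overlap, and add the squares of these inequalities.
\end{proof}

\subsubsection{Estimates for a linear parabolic system}

Let $\cY$ be the space of smooth fields on $I\times\oO$ which vanish for
$t\le-T/2$, and let $\cX\subset\cY$ be the subspace defined by the Neumann
condition. Let $Y_m$ and $X_m$ be their completions for the norms $\Mo f_m$ and
$\Mo{Dv}_m$. For fixed $\eps$, the norm $\Mo\cdot$ is equivalent to the $L^2$
norm, so these are ordinary spaces of Sobolev type. The two lemmas extend to them
by density.

\begin{lemma}\label{lin}
The operator $L:X_m\to Y_m$ is an isomorphism, and $\Mo{Dv}_m\le C\Mo{Lv}_m$.
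\end{lemma}

\begin{proof}
\emph{Step 1: the basic estimate.} Let $v\in\cX$ and
$f=\D_tv-\eps^2\Delta v-a\wedge\eps^2\Delta v$. Take a ball $B$ of radius
$r\ge\eps$, and $\phi\in C_c^\infty(2B;[0,1])$ with $\phi=1$ on $B$ and
$|\eps\nabla\phi|+|\eps^2\nabla^2\phi|\le C$. Write $\|\cdot\|$ for the norm of
$L^2(I\times\Omega,e^{-2\lambda t}dt\,dx)$, with $\lambda\ge1$.

Multiply $f$ by $-\phi^2\eps^2\Delta v$ and integrate. The vector product
disappears, and the Neumann condition removes the boundary term. We obtain
\[
\lambda\|\phi\,\eps\nabla v\|^2+\|\phi\,\eps^2\Delta v\|^2
\le\|\phi f\|\,\|\phi\,\eps^2\Delta v\|
+C\|\phi\,\D_tv\|\,\|1_{2B}\,\eps\nabla v\| .
\]
Integration by parts in $t$ and the definition of $f$ also give
\[
\lambda\|\phi v\|\le\|\phi\,\D_tv\|\le\|\phi f\|+C\|\phi\,\eps^2\Delta v\| .
\]
Combine these inequalities, divide by $(\eps r^2)^{1/2}$, and take the supremum
over $B$. With $\Mo f^\lambda:=\Mo{e^{-\lambda t}f}$, the result is
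\begin{align*}
\lambda\Mo v^\lambda+\lambda^{1/2}\Mo{\eps\nabla v}^\lambda
+\Mo{\D_tv}^\lambda+\Mo{\eps^2\Delta v}^\lambda
&\le C\big(\Mo f^\lambda+\Mo{\eps\nabla v}^\lambda\big)\\
&\le C\big(\Mo{Lv}^\lambda+\Mo v^\lambda+\Mo{\eps\nabla v}^\lambda\big).
\end{align*}
The second inequality uses \eqref{L} and Lemma \ref{lemH}. As $C$ is independent
of $\lambda$, a fixed large $\lambda$ absorbs the last two terms.

Next apply (F3) to $\phi v$. Its normal derivative is the trace of $v\,\Dn\phi$,
and
\[
\eps^2\|v\,\Dn\phi\|_{H^1(\Omega)}\le C\|(v,\eps\nabla v)\|_{L^2(\Omega\cap2B)}.
\]
This yields
$\Mo{\eps^2\nabla^2v}\le C(\Mo{\eps^2\Delta v}+\Mo{\eps\nabla v}+\Mo v)$.
Altogether,
\begin{equation}\label{base}
\Mo{Dv}\le C\Mo{Lv}\qquad\text{for }v\in\cX .
\end{equation}

\emph{Step 2: derivatives.} Let $\Lambda$ be one of the products $Z^\alpha$,
$\D_tZ^\alpha$ with $|\alpha|\le m$. It preserves $\cX$. The commutator
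$[L,\Lambda]v$ is a sum of terms $c\,D\Lambda'v$ and $c\,S\Lambda'v$. Here $c$ is
bounded, $S$ is as in the proof of Lemma \ref{lemH}, and $\Lambda'$ is a shorter
product of the same kind. So \eqref{base} gives
\[
\Mo{D\Lambda v}\le C\Mo{\Lambda Lv}+C\sum_{\Lambda'}\Mo{D\Lambda'v},
\]
and the estimate of the lemma follows by induction on the length of $\Lambda$.

\emph{Step 3: surjectivity.} The operators
$L_\tau=(1-\tau)(\D_t-\eps^2\Delta)+\tau L$, $0\le\tau\le1$, all have the form
\eqref{L}. They therefore satisfy the estimate uniformly in $\tau$. The range of
$L_0$ is closed, and contains $\cY$ by (F3), so $L_0$ is onto. By the method of
continuity, so is $L_1=L$.
\end{proof}

\subsubsection{Iteration}

We now prove Proposition \ref{key}. Consider the map
\[
v\mapsto L^{-1}\big(\chi N(a+v)g-\chi\rho-Q(v)\big)
\]
on the ball of radius $R\le1$ of $X_m$. By Lemmas \ref{lemH}--\ref{lin}, its
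values have norm at most $C_1(e+R^2)$, and its derivative has norm at most
$C_1(e+R)$. For $R=2C_1e$ and $\eta$ small, it is a contraction of this ball. Its
fixed point $v$ solves \eqref{fix} and satisfies $\Mo{Dv}_m\le2C_1e$. It is the
limit of the iterates starting from $0$, which do not depend on $m$.

\emph{Smoothness.} Here $\eps$ is fixed. For small $\tau\ge0$, the translate
$v(\cdot-\tau)$ lies in $X_m$, depends continuously on $\tau$, and solves
\eqref{fix} with translated data. These data depend smoothly on $\tau$, and the
linearization of \eqref{fix} at $v$ is invertible by the contraction estimate. By
the implicit function theorem, $\tau\mapsto v(\cdot-\tau)$ is smooth with values
in $X_m$. Hence $u=a+v\in C^\infty(I;H^2(\Omega))$.

Now read \eqref{red} as the Neumann problem
\[
\eps^2\Delta u=(\mathrm{Id}+u\wedge)^{-1}\Big(\D_tu-|\eps\nabla u|^2u
-N(u)\big(h+\delta\cH(v)+\chi g\big)-(1-\chi)\rho\Big).
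\]
All spaces below refer to the variable $x$, with smooth dependence on $t$. The
right side is in $L^3$, so $u\in W^{2,3}$ by (F3). The right side is then in
$H^1$, so $u\in H^3$. For $k\ge3$, $u\in H^k$ implies $u\in H^{k+1}$, by (F1) and
because $H^{k-1}$ is an algebra. Thus $u$ is smooth.

\emph{The constraint.} If $|a|=1$, we have arranged that $\rho=0$. The scalar
product of \eqref{red} with $u$ shows that $q=|u|^2-1$ solves
\[
\D_tq-\eps^2\Delta q=2|\eps\nabla u|^2q,\qquad \Dn q=0\ \text{ on }\Gamma .
\]
Since $q=0$ for $t\le-T/2$, it vanishes identically. \qed

\subsection{Proof of Theorem \ref{main}}\label{s4}

Cut $\Omega_+$ and $\Omega_-$ into finitely many cells by a cubic grid. If the
grid is fine and $t_0\in\,]0,1]$ is small, the values of $u^0$ on any one cell,
for $|t|\le t_0$, form a set of diameter at most $1$. Fix $e_0\in S^2$. For each
cell, choose a point of $S^2\setminus\{e_0\}$ at positive distance from this set,
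and let $\pi$ be the stereographic projection from that point.

Let $K$ be the union of $\Gamma$, $\Sigma$ and the faces of the cubes which meet
$\oO$. Let $K_\ell$ be its $\ell$-neighbourhood. Since $K$ is a finite union of
pieces of smooth surfaces,
\begin{equation}\label{vol}
|K_{3\eps}\cap B(x,r)|\le C\eps r^2\qquad\text{for all }x\in\R^3,\ r>0 .
\end{equation}
Choose a smooth $\phi_\eps$ with values in $[0,1]$, equal to $0$ on $K_\eps$ and
to $1$ outside $K_{3\eps}$, with $|\nabla^j\phi_\eps|\le C_j\eps^{-j}$. On each
cell set
\[
a^\eps=\pi^{-1}\big(\phi_\eps\,\pi(u^0)+(1-\phi_\eps)\,\pi(e_0)\big),\qquad
h^\eps=\phi_\eps\,\cH(u^0).
\]
Near $K$ we have $a^\eps=e_0$ and $h^\eps=0$. So both functions are smooth on
$[-t_0,t_0]\times\oO$, and $a^\eps$ is a unit field satisfying \eqref{Neu}. The
functions $Da^\eps$, $h^\eps$ and their time derivatives are bounded uniformly in
$\eps$. Outside $K_{3\eps}$ we have $a^\eps=u^0$ and $h^\eps=\cH(u^0)$. By
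\eqref{LL0}, the functions
\begin{equation}\label{three}
\cP_\eps(a^\eps,h^\eps),\qquad a^\eps-u^0,\qquad h^\eps-\cH(u^0)
\end{equation}
and their time derivatives are therefore bounded by $C(1_{K_{3\eps}}+\eps^2)$.

We obtain smallness by shortening the time interval. For $0<\delta\le t_0$ and
$|t|\le1$, put
\[
\eps'=\delta^{1/2}\eps,\qquad a(t)=a^\eps(\delta t),\qquad
h(t)=\delta h^\eps(\delta t).
\]
Then
\begin{align*}
\cP_{\eps'}(a,h)(t)&=\delta\,\cP_\eps(a^\eps,h^\eps)(\delta t),\\
(\delta\cH(a)-h)(t)&=\delta\big(\cH(a^\eps-u^0)+\cH(u^0)-h^\eps\big)(\delta t).
\end{align*}
We apply Proposition \ref{key} on $[-1,1]$, with $m=0$ and with $\eps'$ in place
of $\eps$. The bound $M$ is independent of $\eps$ and $\delta$. By \eqref{three},
\eqref{vol}, \eqref{comp} and Lemma \ref{lemH},
\[
e\le C\delta\big((\eps/\eps')^{1/2}+\eps^2(\eps')^{-1/2}\big)\le C\delta^{3/4}.
\]
Fix $\delta$ so that this is at most $\eta$. For every $\eps\in\,]0,1]$, the
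proposition gives a smooth unit field $u$, and $u^\eps(t)=u(t/\delta)$ solves
\eqref{LL}--\eqref{unit} on $[0,T]$ with $T=\delta$. Finally,
$\|u^\eps-a^\eps\|_{L^2}\le C\eps^{1/2}$ by \eqref{comp}, and
$\|a^\eps-u^0\|_{L^2}\le C\eps^{1/2}$ by \eqref{vol}. \qed

\subsection{Proof of Theorem \ref{main2}}\label{s5}

Take $T$ from Proposition \ref{prof}, and $a,h$ from Lemma \ref{app}. For each
$m$, the quantity $|Da|_m+|h|_m$ is bounded. By \eqref{comp} and Lemma
\ref{lemH}, $e\le C_m\eps^{1/2}$. So Proposition \ref{key} applies with
$\delta=1$ as soon as $\eps\le\eps_m$. It gives smooth solutions $u^\eps=a+v$ of
\eqref{LLn}, \eqref{Neu} on $[0,T]$. They do not depend on $m$, and they have
unit length in the homotopic case. By \eqref{comp},
\begin{equation}\label{fin}
\|Dv\|_m\le C\eps^{1/2}\Mo{Dv}_m\le C_m\eps\qquad\text{for }\eps\le\eps_m .
\end{equation}

For the pointwise bounds we use the inequality
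\[
\|f\|_{L^\infty}\le C\eps^{-1/2}\big(\|f\|_2+\|\eps\nabla f\|_2\big),
\]
where $\|\cdot\|_2$ is the conormal norm of order $2$. To see it, work in local
coordinates which flatten $\Gamma$ or $\Sigma$. Use the embedding
$H^2\subset L^\infty$ in time and the two tangential variables, and the
inequality $\|f\|^2_{L^\infty}\le C\|f\|_{L^2}\|f\|_{H^1}$ in the normal variable.
Applied to $v$, $Z_jv$ and $\eps\nabla v$, it shows together with \eqref{fin}
that these functions are $O(\eps^{1/2})$ in $L^\infty$. Thus $(v/\eps)\in E$.

Every $\cO(1)$ family is also in $E$. This covers $(a-\cU|)/\eps$, and it covers
$\mathfrak U(t,x,\Phi/\eps)$ because $Z_j\Phi/\Phi$ is smooth. Hence
\[
w^\eps:=v/\eps+(a-\cU|)/\eps-\mathfrak U(t,x,\Phi/\eps)
\]
belongs to $E$, and \eqref{exp} holds. For $\eps>\eps_0$, the definition of $E$
imposes no bound. For these values we decrease $T$ if necessary, take the
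solutions of Theorem \ref{main}, and define $w^\eps$ by \eqref{exp}. This proves
(i) and the ``if'' part of (ii).

Conversely, suppose that smooth unit fields $u^\eps$ satisfy \eqref{exp} and
\eqref{lim}. Let $\Sigma_\pm=\{\Psi=\pm2s\}$ be the two surfaces parallel to
$\Sigma$ at distance $2s$. Near them $\cU=u^0$, and the $Z_j$ span all
derivatives, so $w^\eps$ is uniformly bounded there. Therefore
$u^\eps(0)\to u^0(0)$ uniformly on $\Sigma_\pm$, and for small $\eps$ these two
maps are homotopic on each surface. Identify $\Sigma_\pm$ with $\Sigma$ along the
normals. The field $u^\eps(0)$ provides a homotopy between its restrictions to
$\Sigma_-$ and $\Sigma_+$. The field $u^0(0)$ provides a homotopy between its
restriction to $\Sigma_\pm$ and its trace $u_\pm(0)$. So $u_-(0)$ and $u_+(0)$
are homotopic. \qed

\end{document}
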